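# Structure groups, linearization and invariants of the geometric R-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof proved that the reduced structure group of the geometric R-matrix is a subgroup of $PGL_n(\mathbb C(\lambda))$. We identify this subgroup. We also show that the full structure group is an extension of an explicit rational loop group by a direct sum of free groups, and we construct a replacement for the bijective cocycle. Next we show that the joint $S_m\times S_n$-action on $m\times n$ matrices is birationally conjugate to the permutation action exactly when $\gcd(m,n)=1$ or $m=n=2$. Finally, we prove the conjectures of Brubaker, Frieden, Pylyavskyy and Scrimshaw on generators of the associated invariant fields.

## 1. Known results and new results

Fix $n\ge2$ and put $\mathbb T=(\mathbb C^*)^n$. For $x\in\mathbb T$ write $X_k=x_1\cdots x_k$ and $X_0=1$, and call $\ell(x)=X_n$ the *level* of $x$. Put $\Delta_k=Y_k\sum_{r=1}^kX_{r-1}/Y_r$. The geometric R-matrix of [BeK, BrK] is the birational map
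$$R(x,y)=(x',y')=(f_y(x),g_x(y))$$
defined by
$$X'_k=Y_k+\eta\Delta_k,\qquad x'_ky'_k=x_ky_k\quad(1\le k\le n),\qquad \eta\Delta_n=\ell(x)-\ell(y).\tag{1}$$

Let $U\subset\mathbb T^2$ be its domain of definition. The *structure group* $G_R$ is generated by the points of $\mathbb T$, with the relations $xy=y'x'$ for $(x,y)\in U$. The *reduced structure groups* $G_R^+,G_R^-\subset\operatorname{Bir}(\mathbb T)$ are generated by the $f_y^{-1}$ and by the $g_x$, respectively.

Let $C\subset\mathbb T^4$ be the closure of the graph of $R$. We write $\overline G_R$ for the quotient of $G_R$ obtained by imposing $xy=y'x'$ for all $(x,y,x',y')\in C$.

### 1.1. Structure groups

Etingof [Et] proved that $R$ is a nondegenerate involutive solution of the Yang–Baxter equation. He showed that $G_R^\pm$ are mutually transposed subgroups of $PGL_n(\mathbb C(\lambda))$, given by generators. He left open the meaning of these groups, and the extension of the bijective cocycle construction of [ESS] to these solutions. I know of no later determination of $G_R^\pm$ or $G_R$.

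Generators for other rational loop groups are given in [Go, WGW]. Dietzel [D] identified paraunitary groups with structure groups of orthomodular lattices, and our use of lattices is in the same spirit.

Put $F=\mathbb C(\lambda)$. With $\mathsf e_{ij}$ the matrix units, set
$$\Lambda=\sum_{i<n}\mathsf e_{i,i+1}+\lambda\mathsf e_{n1},\qquad L(x)=L(x;\lambda)=\operatorname{diag}(x)-\Lambda.$$
Let $\Gamma$ be the set of $g\in GL_n(F)$ satisfying two local conditions:

- **(0)** $g$ is regular at $0$, and $g(0)$ is invertible and upper triangular.
- **(∞)** For some $d=d(g)\in\mathbb Z$, the matrix $(-\Lambda)^{-d}g$ is regular at $\infty$ with lower unitriangular value.

A *lattice* is a finitely generated $\mathbb C[\lambda^{\pm1}]$-submodule of $F^n$ of rank $n$. Put $E_0=\mathbb C[\lambda^{\pm1}]^n$. *Generic* lattices are defined in §3 by $n$ vanishing conditions.

**Theorem A.**

1. The group $G_R^+$ consists of **all** $g\in PGL_n(F)$ with the following two properties. First, $g$ is regular at $0$ with upper triangular value. Second, for some $d\in\{0,\dots,n-1\}$, $\Lambda^{-d}g$ is regular at $\infty$ with lower unitriangular value. Here regularity refers to maps into $PGL_n$.
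2. The map $x\mapsto L(x)$ induces an isomorphism $\overline G_R\cong\Gamma$.
3. There is an exact sequence
$$1\to\bigoplus_{a\in\mathbb C^*}\Phi_a\to G_R\to\Gamma\to1,$$
where each $\Phi_a$ is a free group of continuum rank. In particular, $G_R$ has no faithful finite-dimensional representation over any field.
4. The map $\pi(g)=gE_0$ is a bijection from $\overline G_R=\Gamma$ onto the set of generic lattices. For $x\ne y'$,
$$(x,y,x',y')\in C\iff \pi(xy)=\pi(y'x')=\pi(x)\cap\pi(y').$$

The bijective cocycle of [ESS] is the orbit map of a simply transitive action on a free abelian group. Part 4 is its analogue for the solutions in Etingof's question. We do not claim a cocycle theory for arbitrary rational solutions.

### 1.2. The two symmetric group actions

Let $m,n\ge2$ and $M=(\mathbb C^*)^{m\times n}$. Applying $(x,y)\mapsto(y',x')$ to adjacent rows, or to adjacent columns, gives birational actions of $S_m$ and $S_n$. They commute [BrK, Et], and each is separately conjugate to the permutation action [Et]. We decide when they are simultaneously conjugate to it.

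Put $W=S_m\times S_n$. The row products $a_i$ and the column products $b_j$ give a $W$-equivariant map
$$\gamma:M\to B=\Big\{(a,b)\in(\mathbb C^*)^m\times(\mathbb C^*)^n:\ \prod a_i=\prod b_j\Big\}.$$

**Theorem B.**

1. There is an explicit $W$-invariant rational map $\tau$ such that $(\gamma,\tau):M\dashrightarrow B\times\mathbb A^{(m-1)(n-1)}$ is birational.
2. The $W$-action on $M$ is birationally conjugate to the permutation action if and only if $\gcd(m,n)=1$ or $m=n=2$. In all other cases it is not even stably linearizable.

Part 1 has precursors. Berenstein and Kazhdan [BeK] constructed equivariant trivializations of type A geometric crystals. Inoue, Lam and Pylyavskyy [ILP] showed that $W$ acts on spectral data by reordering marked points. We give a direct proof with explicit coordinates. The main new statement is part 2.

### 1.3. Invariant fields

The variety $M$ also carries geometric crystal operators $e_i^c$ on rows and $\bar e_j^c$ on columns. Write $\operatorname{Inv}_{R\bar e}$ for the field of functions fixed by the row R-matrices and the column crystal operators, and similarly for other combinations.

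Brubaker, Frieden, Pylyavskyy and Scrimshaw [BFPS1, BFPS2] introduced the *shape invariants* $\mathbf D$, the *Q-invariants* $\mathbf Q$, and their transposes $\overline{\mathbf Q}$, the *barred P-invariants*. We recall them in §6. They proved these to be algebraically independent and conjectured the following statement.

**Theorem C.** We have
$$\operatorname{Inv}_{R\bar e}=\mathbb C(\mathbf D,\mathbf Q),\qquad \operatorname{Inv}_{\bar Re}=\mathbb C(\mathbf D,\overline{\mathbf Q}),\qquad \operatorname{Inv}_{R\bar R}=\mathbb C(\mathbf D,\mathbf Q,\overline{\mathbf Q}).$$

## 2. The refactorization identity

It is well known that $R$ generically solves a matrix refactorization problem; see for example [ILP]. We need to know what happens at every point.

The set $C$ consists of all quadruples satisfying (1) for some $\eta\in\mathbb C$. Indeed, (1) forces $\eta=x_1'-y_1$, so this set is closed. It is isomorphic to an open subset of the hypersurface $\eta\Delta_n=X_n-Y_n$ in $\mathbb T^2\times\mathbb C$. That hypersurface is irreducible, because $X_n-Y_n$ is irreducible and does not divide $\Delta_n$.

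We have $\det L(x)=\ell(x)-\lambda$. The kernel of $L(x;\ell(x))$ is spanned by $v(x)=(X_0,\dots,X_{n-1})^T$. Since $\Delta_k=y_k\Delta_{k-1}+X_{k-1}$, the first and third equations in (1) are together equivalent to
$$\ell(x')=\ell(x),\qquad L(y;\ell(x))\,v(x')=-\eta\,v(x).\tag{2}$$

**Lemma 1.**

(i) The identity $L(x)L(y)=L(y')L(x')$ holds if and only if $(x,y,x',y')\in C$ or $(y',x')=(x,y)$.

(ii) A point of $C$ with $\ell(x)\ne\ell(y)$ lies on the graph of $R|_U$. If $(x,y)\in U$ and $\ell(x)=\ell(y)$, then $(y',x')=(x,y)$.

*Proof.* (i) The matrix identity is equivalent to
$$x_ky_k=y_k'x_k',\qquad x_k+y_{k+1}=y'_k+x'_{k+1}\qquad(k\in\mathbb Z/n).\tag{3}$$
On $C$, equation (2) gives $x_k'-y_k=\eta X_{k-1}/X'_{k-1}$, and $X_n=X_n'$. Hence
$$x_k-y_k'=(x_k/x_k')(x_k'-y_k)=x'_{k+1}-y_{k+1},$$
which proves (3).

Conversely, assume the matrix identity and put $w=L(y;\ell(x'))v(x')$. Then $L(x;\ell(x'))w=0$. If $w=0$, then $x'=y$, and so $y'=x$. Otherwise $\ell(x')=\ell(x)$ and $w$ is a multiple of $v(x)$. This is (2), which together with (3) gives (1).

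(ii) If the levels differ, (1) forces $\Delta_n\ne0$, so $R$ is regular at $(x,y)$. On the irreducible hypersurface $\ell(x)=\ell(y)$ we have $\eta=0$, and hence $R(x,y)=(y,x)$, on the dense subset where $\Delta_n\neq0$. By continuity this holds at all points of the hypersurface that lie in $U$. ∎

The map $x\mapsto(\ell(x),[v(x)])$ embeds $\mathbb T$ as an open subset of $\mathbb C^*\times\mathbb P^{n-1}$. The group $PGL_n(F)$ acts faithfully and birationally on this variety. By (2), $f_y^{-1}$ is the class of $L(y)$. This is Etingof's embedding of $G_R^+$.

## 3. Generic lattices

Identify $F^n$ with $\mathbb C(t)$ by putting $\lambda=t^n$ and sending the basis vector $\epsilon_i$ to $t^{-i}$. Then $\Lambda$ is multiplication by $t$, and $E_0=\mathbb C[t^{\pm1}]$. For $f\in\mathbb C(t)$, let $\operatorname{ord}f$ be its order of vanishing at $t=0$, and let $\deg f$ be its pole order at $t=\infty$.

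The nonzero summands of $f=\sum_i f_i(\lambda)t^{-i}$ have distinct orders and distinct degrees modulo $n$. It follows that conditions (0) and (∞) are equivalent, respectively, to
$$\operatorname{ord}(gf)=\operatorname{ord}f,\qquad gf=(-t)^df\cdot(1+O(t^{-1}))\ \text{ as }t\to\infty,\tag{4}$$
for all $f\neq0$. It also follows that it suffices to check (4) for $f=\epsilon_1,\dots,\epsilon_n$. Thus $\Gamma$ is a group. It contains every $L(x)$, with $d=1$.

For a lattice $E$ put
$$d(E)=\dim E_0/(E\cap E_0)-\dim E/(E\cap E_0),$$
$$E[i,j]=\{f\in E:\operatorname{ord}f\ge i,\ \deg f\le j\}.$$
Call $E$ **generic** if $E[i,i+d(E)-1]=0$ for all $i\in\mathbb Z$. Since $\lambda E=E$, this condition depends only on $i$ modulo $n$.

We use the following elementary form of Riemann–Roch:
$$\dim E[i,j]\ge j-i+1-d(E),\quad\text{with equality when }j-i\text{ is large}.\tag{5}$$
To prove it, multiply $E$ by a polynomial $p(\lambda)$ with $p(0)\ne0$. This raises both $j$ and $d(E)$ by $n\deg_\lambda p$, so we may assume $E\subset E_0$. Then $E[i,j]$ is the kernel of the map $\langle t^i,\dots,t^j\rangle\to E_0/E$. This map is onto for large $j-i$, because $E$ contains $qE_0$ for some nonzero polynomial $q$.

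The next lemma is a form of Birkhoff factorization.

**Lemma 2.** The group $\Gamma$ acts simply transitively on the generic lattices. The generic sublattices of colength one in $E_0$ are exactly the lattices $L(x)E_0$ with $x\in\mathbb T$.

*Proof.* For $g\in\Gamma$, the number of zeros minus the number of poles of $\det g$ on $\mathbb C^*$ is $d(g)$. So $d(gE)=d(E)+d(g)$. By (4), $g$ maps $E[i,j]$ onto $(gE)[i,j+d(g)]$. Hence $\Gamma$ preserves genericity. The lattice $E_0$ is generic.

If $gE_0=E_0$, then $d(g)=0$ and $gt^j\in E_0[j,j]=\mathbb Ct^j$. By (4), $g=1$.

Let $E$ be generic, with $d=d(E)$. By (5), for $j=-1,\dots,-n$ there is a nonzero $h_j\in E[j,j+d]$. Genericity forces $\operatorname{ord}h_j=j$ and $\deg h_j=j+d$. Scale $h_j$ to have leading coefficient $(-1)^d$. The $F$-linear map $g:t^j\mapsto h_j$ then lies in $\Gamma$. We have $gE_0\subset E$ and $d(gE_0)=d(E)$, so $gE_0=E$.

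A sublattice of colength one in $E_0$ has the form $\{f\in E_0:\xi f(a)=0\}$. Here $a\in\mathbb C^*$, $\xi$ is a nonzero row vector, and $f(a)\in\mathbb C^n$ is the value at $\lambda=a$. This sublattice is generic exactly when it contains no $\epsilon_i$, that is, when all $\xi_i\neq0$. In that case it equals $L(x)E_0$, where $x_1=a\xi_n/\xi_1$ and $x_i=\xi_{i-1}/\xi_i$ for $i>1$. Conversely, every $L(x)E_0$ is generic and has colength one. ∎

## 4. Proof of Theorem A

Let $H$ be the graph whose vertices are all lattices and whose edges are the inclusions $E\supset E'$ of colength one. The *level* of such an edge is the number $a\in\mathbb C^*$ by which $\lambda$ acts on $E/E'$.

A *diamond* is a 4-cycle $E\supset E_1,E_2\supset E_3$ with $E_1\ne E_2$. Then $E_3=E_1\cap E_2$, and opposite edges have equal levels. Call the diamond *mixed* if its two levels differ.

Form a 2-complex $\mathcal K$ from $H$ by filling in the mixed diamonds, and a 2-complex $\overline{\mathcal K}$ by filling in all diamonds. A superscript $\circ$ denotes the full subcomplex on the generic lattices.

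### Step 1. The generic subcomplexes encode the groups

By Lemma 2, $H^\circ$ is the Cayley graph of $\Gamma$ with respect to the elements $L(x)$. We do not yet know that it is connected. Its edges are $gE_0\supset gL(x)E_0$, of level $\ell(x)$.

Its diamonds with a given top vertex correspond to the identities $L(x)L(y)=L(y')L(x')$ with $x\ne y'$. By Lemma 1, these are exactly the nontrivial defining relations of $\overline G_R$. The mixed ones are exactly the nontrivial defining relations of $G_R$.

The fundamental group of a Cayley graph is the kernel of the map from the free group on the given elements. Filling in a relation at every vertex kills its normal closure. Therefore
$$\pi_1(\mathcal K^\circ,E_0)=\ker(G_R\to\Gamma),\qquad \pi_1(\overline{\mathcal K}{}^\circ,E_0)=\ker(\overline G_R\to\Gamma).\tag{6}$$
Both maps to $\Gamma$ are onto if $H^\circ$ is connected.

### Step 2. The full complexes

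Any two lattices contain a common sublattice of finite colength, so $H$ is connected.

A lattice is the same as a choice, for each $a\in\mathbb C^*$, of a lattice over the local ring at $a$, with all but finitely many choices standard. Let $H_a$ be the graph of colength-one inclusions of local lattices at $a$. Then $\mathcal K$ is the 2-skeleton of the restricted product of the graphs $H_a$. Hence
$$\pi_1(\mathcal K)=\bigoplus_{a\in\mathbb C^*}\Phi_a,\qquad \Phi_a=\pi_1(H_a).\tag{7}$$

Each $\Phi_a$ is free. The graph $H_a$ has continuum many edges. Since $n\ge2$, there are local lattices $E\supset E'$ with $E/E'$ two-dimensional and killed by $\lambda-a$. They are joined by a $\mathbb P^1$ of paths of length two. So $\Phi_a$ has continuum rank.

The complex $\overline{\mathcal K}$ is simply connected. To see this, we first show that two descending paths with the same endpoints are homotopic, by induction on their length. If their first steps agree, the induction hypothesis applies. If they go to $E_1\ne E_2$, use the induction hypothesis to route both through $E_1\cap E_2$, and then use the diamond.

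Now, given a loop, choose a lattice contained in all of its vertices, and join each vertex to it by a descending path. This cuts the loop into null-homotopic triangles.

### Step 3. Removing the non-generic lattices

**Lemma 3.** Let $\Sigma$ be a finite set of lattices. There are descending edge paths
$$E=E^{(0)}\supset E^{(1)}\supset\dots\supset E^{(s)}\qquad(E\in\Sigma)$$
with the following properties.

(a) Each map $E\mapsto E^{(k)}$ is injective and preserves edges and their levels. For each edge $E\supset E'$ in $\Sigma$, the lattices $E^{(k-1)},E'^{(k-1)},E^{(k)},E'^{(k)}$ form a mixed diamond.

(b) If $E$ is generic, so is every $E^{(k)}$.

(c) Every $E^{(s)}$ is generic.

*Proof.* We will choose distinct points $c_1,c_2,\ldots\in\mathbb C^*$ at which all members of $\Sigma$ are standard, and nonzero row vectors $\xi_1,\xi_2,\ldots$. Put $\phi_k(f)=\xi_kf(c_k)$ and
$$E^{(k)}=\{f\in E:\phi_1(f)=\dots=\phi_k(f)=0\}.$$
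This replaces the local components at $c_1,\dots,c_k$ by fixed sublattices of colength one, and changes nothing else. So (a) holds, and $d(E^{(k)})=d(E)+k$.

We make the choices inductively so that $\phi_1,\dots,\phi_k$ are linearly independent on
$$V_k(E,i)=E[i,\,i+d(E)+k-1]$$
for all $E\in\Sigma$ and $1\le i\le n$. Suppose this has been done for $k-1$. Then $\phi_1,\dots,\phi_{k-1}$ are independent on $V_k(E,i)\supset V_{k-1}(E,i)$. By (5), $\dim V_k(E,i)\ge k$, so $V_k(E,i)$ contains a nonzero vector killed by $\phi_1,\dots,\phi_{k-1}$. Pick one such vector for each of the finitely many pairs $(E,i)$. A general choice of $(c_k,\xi_k)$ makes $\phi_k$ nonzero on all of them. This completes the induction.

We now have
$$\dim E^{(k)}[i,\,i+d(E^{(k)})-1]=\dim V_k(E,i)-k.$$
This number is nonincreasing in $k$, because $\dim V_k\le\dim V_{k-1}+1$. This proves (b). By (5) it is zero for large $k$, which proves (c). ∎

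Let $\mathcal X$ be either $\mathcal K$ or $\overline{\mathcal K}$. Take an edge path in $\mathcal X$ with generic endpoints $E,E'$, and apply Lemma 3 to its vertices. By (a), it is homotopic relative to its endpoints to the path that descends from $E$ to $E^{(s)}$, follows the translated path, and ascends from $E'^{(s)}$ to $E'$. By (b) and (c), the new path lies in $\mathcal X^\circ$. So $\mathcal X^\circ$ is connected, and $\pi_1(\mathcal X^\circ)\to\pi_1(\mathcal X)$ is onto.

Suppose a loop in $\mathcal X^\circ$ contracts in $\mathcal X$. Then it contracts in a finite subcomplex $\mathcal Y$. Apply Lemma 3 to the vertices of $\mathcal Y$. By (a) and (b), the loop is freely homotopic inside $\mathcal X^\circ$ to its $s$-th translate. That translate contracts in $\mathcal Y^{(s)}$, which lies in $\mathcal X^\circ$ by (c). Therefore
$$\pi_1(\mathcal X^\circ)\cong\pi_1(\mathcal X).$$

### Step 4. Conclusion

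Steps 1–3 give part 2 and the exact sequence in part 3.

Choose distinct $a_1,a_2,\ldots\in\mathbb C^*$. The centralizers in $G_R$ of the subgroups $\Phi_{a_1}\times\dots\times\Phi_{a_k}$ form an infinite strictly decreasing chain. In a matrix group, centralizers are cut out by linear equations, so no such chain exists. This completes part 3.

Part 4 follows from part 2, Lemma 2, and the description of diamonds in Step 1.

By part 2 and §2, $G_R^+$ is the image of $\Gamma$ in $PGL_n(F)$. This image satisfies the conditions of part 1, since $\Lambda^n=\lambda$ is scalar.

Conversely, take a class satisfying those conditions, and choose a representative $g$ satisfying (0). For some $r\in F^*$, the matrix $r^{-1}(-\Lambda)^{-d}g$ is regular at $\infty$ with lower unitriangular value. Write $r\sim c\,((-1)^n\lambda)^k$ at $\infty$, with $c\in\mathbb C^*$. Since $((-1)^n\lambda)^k=(-\Lambda)^{nk}$, we get $c^{-1}g\in\Gamma$. This proves part 1. ∎

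**Remark.** The cocycle of [ESS] cannot be carried over literally. Suppose $\pi$ is a cocycle from $G_R$ to a module, with $x\cdot\pi(y)=\pi(y')$ for all $(x,y)\in U$. By Lemma 1(ii), $\pi(y)=x^{-1}\pi(x)$ for every general $y$ of level $\ell(x)$. These $y$ are distinct in $G_R$, so $\pi$ is not injective.

## 5. Proof of Theorem B

Transposing if necessary, assume $m\ge n$. For $z\in M$ with rows $z_1,\dots,z_m$, put
$$P_z=L(z_1)\cdots L(z_m).$$
Then $\det P_z=\prod_i(a_i-\lambda)$, and $P_z(0)$ is upper triangular with diagonal $(b_1,\dots,b_n)$. Let $N\subset GL_n(\mathbb C)$ be the group of lower unitriangular matrices.

**Lemma 4.** The action of $S_m$ fixes $P_z$. The action of $S_n$ preserves its $N$-conjugacy class.

*Proof.* The first claim is Lemma 1(i).

For the second, let $p,q$ be columns $j,j+1$ of $z$. Let $p^*,q^*$ be the same columns of the image $z^*$ of $z$ under the transposition $(j\ j{+}1)$. By (3), applied to columns, for $i\in\mathbb Z/m$ we have
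$$p_i^*q_i^*=p_iq_i,\qquad c_i:=p_i^*-p_i=q_{i+1}-q^*_{i+1}.$$
These give $c_{i-1}p_i=c_iq_i^*$. Put $u_i=1+c_i\mathsf e_{j+1,j}$. Comparing the entries $(j,j)$, $(j+1,j)$ and $(j+1,j+1)$, which are the only ones affected, gives
$$u_{i-1}L(z_i)=L(z_i^*)u_i.$$
Since $u_m=u_0$, we get $P_{z^*}=u_0P_zu_0^{-1}$. ∎

### 5.1. General properties of $P_z$

If the $a_i$ are distinct, then $P_z$ and $a$ determine $z$. Indeed, $\ker P_z(a_m)=\mathbb Cv(z_m)$ determines $z_m$, and we can cancel $L(z_m)$ and repeat.

Give the monomial $\lambda^k\mathsf e_{ij}$ ($k\ge0$) the weight $nk+j-i$. Let $\mathcal P$ be the affine space of matrices
$$(-\Lambda)^m+(\text{a linear combination of monomials of weight}<m).$$
It is stable under conjugation by $N$. Row $i$ has $m+i-1$ free coefficients. Since $m\geq n$, all entries of $P(0)$ are free.

The matrices $P_z$ lie in the affine subspace of $\mathcal P$ where $P(0)$ is upper triangular. This subspace has dimension $mn$. The map $z\mapsto P_z$ is generically finite, so it dominates the subspace. Hence, for general $z$:

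- **(G1)** the $a_i$ are distinct, the $b_j$ are distinct, and all upper right corner minors of $P_z(0)$ are nonzero;
- **(G2)** $\epsilon_n$ is a cyclic vector for $P_z(0)$.

For general $z$ we also have:

- **(G3)** the first $n-1$ rows of $P_z(c)$ are linearly independent for every $c\in\mathbb C$.

In (G3), only $c=a_i$ needs proof. Using the $S_m$-action we may assume $i=1$. The left kernel of $P_z(a_1)$ is that of $L(z_1;a_1)$. It is spanned by a vector with all coordinates nonzero, which proves (G3).

Properties (G2) and (G3) are preserved under conjugation by $N$.

### 5.2. Proof of part 1

By (G1) and the Bruhat decomposition, we can write uniquely $P_z(0)=u'\delta u$, with $u,u'\in N$ and $\delta$ antidiagonal. Put
$$\widetilde P_z=uP_zu^{-1}\in\mathcal P.$$
This matrix depends only on the $N$-conjugacy class of $P_z$. By Lemma 4 it is $W$-invariant.

Since $\widetilde P_z(0)=uu'\delta$, its $(i,j)$ entry vanishes for $i+j\le n$. Define $\tau(z)$ to be the list of the remaining free coefficients in the first $n-1$ rows of $\widetilde P_z$. Their number is
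$$\sum_{i=1}^{n-1}\big(m+i-1-(n-i)\big)=(m-1)(n-1).$$

The source and the target of $(\gamma,\tau)$ both have dimension $mn$. So it suffices to prove injectivity on a dense open set. Let $z,w$ satisfy (G1)–(G3) and have the same image. Then $\widetilde P_z$ and $\widetilde P_w$ have the same first rows $\rho_1,\dots,\rho_{n-1}$. Write
$$\widetilde P_w=\widetilde P_z+\epsilon_n\,r(\lambda),$$
where $r$ is a polynomial row vector.

Put $h=\widetilde P_z(0)$. The matrices $h$ and $h+\epsilon_nr(0)$ have the same characteristic polynomial $\prod_j(\mu-b_j)$. On the other hand,
$$\det(\mu-h-\epsilon_nr(0))=\det(\mu-h)\,\big(1-r(0)(\mu-h)^{-1}\epsilon_n\big).$$
Hence $r(0)h^k\epsilon_n=0$ for all $k\ge 0$. By (G2), $r(0)=0$.

Next, $\det\widetilde P_w=\det\widetilde P_z$. So the polynomial vector $r/\lambda$ is an $F$-linear combination of the $\rho_i$. By (G3), the coefficients have no poles in $\mathbb C$, so they are polynomials.

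Give the row vector $\lambda^k\epsilon_j^T$ the weight $nk+j$. The top weight of $\rho_i$ is $m+i$, and these numbers are distinct modulo $n$. So a nonzero polynomial combination of the $\rho_i$ has top weight at least $m+1$. But all weights in $r/\lambda$ are at most $m-1$. Therefore $r=0$.

Thus $P_w=uP_zu^{-1}$ for some $u\in N$. The matrices $P_w(0)$ and $P_z(0)$ are upper triangular with the same diagonal, whose entries are distinct. So $u$ preserves the standard flag, which forces $u=1$. Hence $P_w=P_z$, and $w=z$ by §5.1. ∎

### 5.3. Proof of part 2

Write $\sim$ for $W$-equivariant birational equivalence. Affine spaces $\mathbb A^s$ carry the trivial action. A $W$-variety $X$ is *stably linearizable* if $X\times\mathbb A^s\sim V$ for some $s$ and some linear representation $V$.

We use the standard no-name lemma: if $V$ is a faithful representation of a finite group and $V'$ is any representation, then $V\oplus V'\sim V\times\mathbb A^{\dim V'}$.

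Put $k=(m-1)(n-1)\ge1$ and
$$V_0=\Big\{(a,b)\in\mathbb C^m\oplus\mathbb C^n:\ \sum a_i=\sum b_j\Big\}.$$
This is a faithful representation of $W$. Taking row and column sums makes it a quotient of the permutation representation $\mathbb C^{m\times n}$. So the permutation action is equivalent to $V_0\times\mathbb A^k$. By part 1, the R-matrix action is equivalent to $B\times\mathbb A^k$.

*The case $\gcd(m,n)=1$.* Choose integers with $\alpha m-\beta n=1$. The map $(a,b,s)\mapsto(s^\alpha a,s^\beta b)$ is an equivariant isomorphism $B\times\mathbb C^*\to(\mathbb C^*)^{m+n}$. Hence
$$B\times\mathbb A^1\sim\mathbb C^m\oplus\mathbb C^n\cong V_0\times\mathbb A^1,$$
and the two actions are conjugate.

*The case $m=n=2$.* Put $u=a_1-a_2$, $v=b_1-b_2$ and $w=a_1+a_2-b_1-b_2$. The equation of $B$ becomes
$$w\,(a_1+a_2+b_1+b_2)=u^2-v^2.$$
So $(u,v,w)$ are birational coordinates on $B$, and $W$ acts on them as on $V_0$. Thus $B\sim V_0$, and the two actions are conjugate.

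*The remaining cases.* We use a theorem of Endo [En, Theorem 2], restated in [HKO, Theorem 1.1].

> Let $K_1,\dots,K_r$ be distinct cyclic extensions of a field $\kappa$, all of the same prime degree $p$. The torus $\prod_iN_{K_i/\kappa}(w_i)=1$ is stably rational over $\kappa$ if and only if $r=1$ or $p=r=2$.

Let $p$ be a prime dividing both $m$ and $n$, and put $r=(m+n)/p$. Then $r\ge2$. Also $(p,r)\ne(2,2)$, because $(m,n)\neq(2,2)$. Let $W'\cong(\mathbb Z/p)^r$ be the subgroup of $W$ generated by $m/p$ disjoint $p$-cycles in $S_m$ and $n/p$ disjoint $p$-cycles in $S_n$. Identify $W'$ with the Galois group of $K=\mathbb C(t_1,\dots,t_r)$ over $\kappa=\mathbb C(t_1^p,\dots,t_r^p)$.

Twisting by $K/\kappa$ sends a $W'$-variety $X$ to a $\kappa$-variety with function field $K(X)^{W'}$. It respects equivariant birational maps. By Hilbert's Theorem 90, it sends linear representations to affine spaces.

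After inverting the coordinates $b_j$, the twist of $B$ is Endo's torus with $K_i=\kappa(t_i)$. If $M\sim B\times\mathbb A^k$ were stably linearizable, this torus would be stably rational. This contradicts Endo's theorem. ∎

## 6. Proof of Theorem C

In this section we use the conventions of [BFPS1, BFPS2]. Their $W$-action agrees with ours after reversing the order of the columns. Put
$$\Pi=(\operatorname{diag}(z_1)+\Lambda^T)\cdots(\operatorname{diag}(z_m)+\Lambda^T)=\sum_{d\ge0}\Pi_d\lambda^d.$$

Call the entry $(\Pi_d)_{rc}$ *free* if $0\le nd+r-c<m$. The $mn$ free entries are the loop elementary symmetric functions. All other entries are $0$ or $1$.

Let $D_k$ be the lower left $k\times k$ minor of $\Pi_0$, with $D_0=1$. The shape invariants $\mathbf D$ are the $D_k$ with $\max(0,n-m)<k\le n$. They are nonzero.

We use the following results from [LP, BFPS1].

- **(K1)** The free entries are algebraically independent generators of $\operatorname{Inv}_R$. Those in $\Pi_0$ generate $\operatorname{Inv}_e$.
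- **(K2)** The column operators $\bar e_j^c$ and $\bar R_j$ commute with the row crystal operators, and hence preserve $\operatorname{Inv}_e$. They act by $\Pi\mapsto u\Pi u'$, where $u,u'$ are upper unitriangular and independent of $\lambda$.
- **(K3)** $\operatorname{Inv}_{e\bar e}=\mathbb C(\mathbf D)$.

For each free entry $(\Pi_d)_{rc}$ with $d\ge1$, let $Q_{d,r,c}$ be the minor of
$$\begin{pmatrix}\Pi_0&0\\ \Pi_d&\Pi_0\end{pmatrix}$$
formed by

- the last $c-1$ rows of the upper half and the last $n-r+1$ rows of the lower half;
- the first $c$ columns of the left half and the first $n-r$ columns of the right half.

These are the Q-invariants $\mathbf Q$ of [BFPS2], written as Jacobi–Trudi determinants. The corresponding skew shape is a column with the rectangles of $D_{n-r}$ and $D_{c-1}$ attached on its two sides. By (K2), these minors are fixed by all $\bar e_j^c$ and $\bar R_j$.

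**Lemma 5.** We have $\operatorname{Inv}_R=\operatorname{Inv}_e(\mathbf Q)$, and $\mathbf Q$ is algebraically independent over $\operatorname{Inv}_e$.

*Proof.* The cofactor of $(\Pi_d)_{rc}$ in $Q_{d,r,c}$ is a block triangular determinant. Hence
$$Q_{d,r,c}=\pm D_{c-1}D_{n-r}\,(\Pi_d)_{rc}+\Psi,$$
where $\Psi$ is a polynomial in the entries of $\Pi_0$ and in the entries $(\Pi_d)_{r'c'}$ with $r'-c'>r-c$.

Since the entry is free and $d\ge1$, we have $c-r>n-m$. So both $c-1$ and $n-r$ exceed $n-m$. Thus each of $D_{c-1}$ and $D_{n-r}$ is either $1$ or a shape invariant, and in particular is nonzero.

By descending induction on $r-c$, every free entry lies in $\operatorname{Inv}_e(\mathbf Q)$. By (K1) this proves the equality. The number of Q-invariants equals the transcendence degree of $\operatorname{Inv}_R$ over $\operatorname{Inv}_e$, which proves independence. ∎

Suppose a group $G$ acts on a purely transcendental extension $\kappa(\mathbf Q)$, preserving $\kappa$ and fixing each variable. Then
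$$\kappa(\mathbf Q)^G=\kappa^G(\mathbf Q).$$
Indeed, write an invariant as a fraction in lowest terms, with the leading coefficient of the denominator equal to $1$ for some monomial order. This expression is unique, so all of its coefficients are invariant.

Apply this with $\kappa=\operatorname{Inv}_e$, first to the group generated by the $\bar e_j^c$ and then to the group generated by the $\bar R_j$. By Lemma 5,
$$\operatorname{Inv}_{R\bar e}=\operatorname{Inv}_{e\bar e}(\mathbf Q),\qquad \operatorname{Inv}_{R\bar R}=\operatorname{Inv}_{\bar Re}(\mathbf Q).$$
Transposing the first equality gives $\operatorname{Inv}_{\bar Re}=\operatorname{Inv}_{e\bar e}(\overline{\mathbf Q})$. Together with (K3), these three equalities prove Theorem C. ∎
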